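\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\title[Uniqueness for Lane--Emden problems of any order]{Uniqueness for Lane--Emden Equations and Systems of Any Order by Sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the polyharmonic Lane--Emden equation in a ball, with Dirichlet boundary conditions, has at most one nontrivial solution. Cassani and Schiera obtained this up to order eight and left higher orders open. The present argument covers all orders at once, and cyclic systems as well. It compares the logarithmic derivative of one solution with that of a dilation of another, and it involves no counting of zeros. The same comparison yields a monotone iteration, from which we recover existence for systems under Serrin's condition.
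\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $B$ be the unit ball of $\R^N$, $N\ge2$, and let $p>1$. By a classical theorem of Gidas, Ni and Nirenberg \cite{GNN}, the problem
\[
\begin{cases}
-\Delta u=|u|^p & \text{in } B,\\
u=0 & \text{on } \partial B
\end{cases}
\]
cannot have two different nontrivial solutions. Indeed, solutions are radial, a radial solution is determined by its value at the origin, and this value can be adjusted by scaling. For $(-\Delta)^\alpha$ there are $\alpha$ free data at the origin, and scaling adjusts only one of them. This difficulty was overcome for the clamped biharmonic problem in \cite{Dal95,FGW}, for systems of second order equations in \cite{Dal04,CWS}, and for a fourth order equation coupled with a second order one in \cite{Sch}.

Cassani and Schiera \cite{CS} reached equations and systems with $\alpha\le4$. Given a solution $u$ and a rescaled solution $\tilde w$ with $\tilde w(0)=u(0)$, they follow the signs of all the functions $\Delta^k(u-\tilde w)$ from one zero to the next. The possible final patterns are excluded case by case, using a description of the zeros and critical points of each $\Delta^k u$. They pose the case $\alpha\ge5$ as an open problem. The purpose of this note is to replace that analysis by one monotonicity property, which does not depend on $\alpha$.

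\subsection*{Main results}
Solutions are classical: an unknown governed by $(-\Delta)^\alpha$ with Dirichlet conditions belongs to $C^{2\alpha}(B)\cap C^{\alpha-1}(\overline B)$.

\begin{theorem}\label{thm:eq}
For every integer $\alpha\ge1$ and every $p>1$, the problem
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^\alpha u=|u|^p & \text{in } B,\\
\partial_\nu^k u=0,\quad 0\le k\le\alpha-1, & \text{on } \partial B
\end{cases}
\end{equation}
has at most one nontrivial solution.
\end{theorem}

\noindent The case $\alpha\le4$, $N>2\alpha$ is \cite[Theorem 1]{CS}. In the next statement, which contains \cite[Theorem 2]{CS}, indices are taken modulo $m$.

\begin{theorem}\label{thm:sys}
Let $m\ge1$, let $\alpha_1,\dots,\alpha_m$ be positive integers, and let $p_1,\dots,p_m\ge1$ satisfy $P:=p_1\cdots p_m>1$. Then the system
\begin{equation}\label{sys}
\begin{cases}
(-\Delta)^{\alpha_j}u_j=|u_{j+1}|^{p_j} & \text{in } B,\\
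\partial_\nu^k u_j=0,\quad 0\le k\le\alpha_j-1, & \text{on } \partial B,
\end{cases}
\qquad j=1,\dots,m,
\end{equation}
has at most one nontrivial solution. It has exactly one if $N>2\max_j\alpha_j$ and, for some $l\in\{1,\dots,m\}$,
\begin{equation}\label{serrin}
2\sum_{k=1}^m\alpha_{l+k}\prod_{j=0}^{k-1}p_{l+j}\ \ge\ N(P-1).
\end{equation}
\end{theorem}

\noindent As observed in \cite{CS}, uniqueness for \eqref{sys} carries over to other boundary conditions. In the two corollaries, the derivatives that appear in those conditions, and all lower ones, are assumed continuous on $\overline B$.

\begin{corollary}\label{cor:nat}
For $\alpha\ge1$ and $p>1$, the equation $(-\Delta)^\alpha u=|u|^p$ in $B$ has at most one nontrivial solution such that, on $\partial B$,
\[
\Delta^{2k}u=0\quad(0\le 2k\le\alpha-1),\qquad
\partial_\nu\Delta^{2k}u=0\quad(0\le 2k\le\alpha-2).
\]
\end{corollary}

\begin{corollary}\label{cor:nav}
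The uniqueness statement of Theorem \ref{thm:sys} also holds under the Navier conditions $\Delta^ku_j=0$ on $\partial B$, $0\le k\le\alpha_j-1$.
\end{corollary}

\noindent The idea of the proof is the following. Write two radial solutions as $U(t)$ and $W(t)$, with $t=|x|^2$. In this variable the Green operator is a product of one-dimensional integrations. Each integration, and also the $p$-th power, preserves the property that $U(t)/W(\mu t)$ is nonincreasing. If $\mu<1$, the last integration makes the monotonicity strict. We can therefore slide $\mu$ from $0$ to $1$ and find that $U/W$ is nonincreasing. The same is true of $W/U$, so the quotient is constant, and the equation forces the constant to be $1$.

The ingredients are not new. Comparison with a dilated solution comes from \cite{GNN,Dal95,CS}, and the continuity argument is in the spirit of the sliding method \cite{BN}. Monotonicity of a quotient is the likelihood ratio order, which is preserved by kernels that are totally positive of order two \cite{Kar}. We need only the elementary instance known as the monotone l'H\^opital rule. Logarithmic derivatives serve as unknowns for Lane--Emden systems in \cite{BVG}, and the monotonicity of a logarithmic slope gives radial uniqueness for the second order Robin problem in \cite{LX}. Related tools appear in recent work on problems in the whole or the punctured space: factorization and sign changes in \cite{Kon}, factorization and total positivity in \cite{LLWY}, and order preserving Riesz operators in \cite{Ma}. What we add is the sliding of dilations in the likelihood ratio order, which we have not found in the literature. The proofs below quote only Boggio's formula and standard linear theory.

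\section{The Dirichlet problem for a single equation: proof of Theorem \ref{thm:eq}}\label{sec:eq}

\noindent We begin with the linear facts we need, see \cite{Bog} and \cite[Chapter 2]{GGS}. The Dirichlet Green function of $(-\Delta)^\alpha$ in $B$ is
\begin{equation}\label{boggio}
\begin{gathered}
G_\alpha(x,y)=\Phi\bigl(|x-y|^2,\,(1-|x|^2)(1-|y|^2)\bigr),\\
\Phi(d,\theta)=\kappa\int_0^\theta\frac{z^{\alpha-1}}{(z+d)^{N/2}}\,dz,
\end{gathered}
\end{equation}
where $\kappa=\kappa(N,\alpha)>0$. For $f\in C(\overline B)$, the function $\cG_\alpha f=\int_BG_\alpha(\cdot,y)f(y)\,dy$ lies in $C^{2\alpha-1}(\overline B)$, and in $C^{2\alpha}(\overline B)$ if $f$ is H\"older continuous. It is the only distributional solution in $C^{\alpha-1}(\overline B)$ of $(-\Delta)^\alpha u=f$ with zero Dirichlet data.\footnote{For uniqueness in this class, expand the difference of two solutions in spherical harmonics. By Almansi's formula a coefficient of degree $\ell$ has the form $r^\ell Q(r^2)$, with $Q$ a polynomial of degree less than $\alpha$. The boundary conditions give $Q$ a zero of order $\alpha$ at $1$, so $Q=0$.} Since $(z+d)^{N/2}\ge z^{1/2}d^{(N-1)/2}$, we have $G_\alpha(x,y)\le2\kappa|x-y|^{1-N}$, and hence
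\begin{equation}\label{small}
\int_EG_\alpha(x,y)\,dy\le C|E|^{1/N}\qquad\text{for measurable }E\subset B.
\end{equation}

The first lemma is the usual reduction to radial functions. For one equation it is due to Berchio, Gazzola and Weth \cite{BGW}, see also \cite{CZ}, and for two equations see \cite{Sch}. For completeness we give their moving plane argument in a form that covers \eqref{sys}, and so \eqref{eq}.

\begin{lemma}\label{lem:sym}
All components of a nontrivial solution of \eqref{sys} are positive in $B$ and radial.
\end{lemma}

\begin{proof}
We have $u_j=\cG_{\alpha_j}(|u_{j+1}|^{p_j})$, so $u_{j+1}\not\equiv0$ implies $u_j>0$. Thus all components are positive.

For $0<\lambda\le1$ let $\Sigma_\lambda=\{x\in B:x_1>\lambda\}$, and let $x^\lambda$ be the reflection of $x$ in the plane $\{x_1=\lambda\}$. We claim that if $f\in C(\overline B)$ is positive in $B$ and $u=\cG_\alpha f$, then
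\begin{equation}\label{refl}
u(x)-u(x^\lambda)<\int_{\Sigma_\lambda}G_\alpha(x,y)\bigl(f(y)-f(y^\lambda)\bigr)^+dy,\qquad x\in\Sigma_\lambda.
\end{equation}
Since $|x^\lambda|<|x|$, formula \eqref{boggio} gives $G_\alpha(x,y)\le G_\alpha(x^\lambda,y)$ when $y_1\le\lambda$. Discarding the points outside $\Sigma_\lambda$ and its reflection, we get
\[
u(x)-u(x^\lambda)\le\int_{\Sigma_\lambda}\bigl(Lf(y)-Kf(y^\lambda)\bigr)\,dy,
\]
where $L=G_\alpha(x,y)-G_\alpha(x^\lambda,y)$ and $K=G_\alpha(x^\lambda,y^\lambda)-G_\alpha(x,y^\lambda)$. For $y\in\Sigma_\lambda\setminus\{x\}$ put $a=1-|x|^2$, $b=1-|y|^2$, $d=|x-y|^2$, and let $a'=1-|x^\lambda|^2$, $b'=1-|y^\lambda|^2$, $d'=|x-y^\lambda|^2$. Each primed quantity is larger than the unprimed one. In particular $\Psi=\Phi(d,\cdot)-\Phi(d',\cdot)$ is positive and strictly increasing on $(0,\infty)$, and
\[
K=\Phi(d,a'b')-\Phi(d',ab')\ge\Psi(ab')>\Psi(ab)\ge\Phi(d,ab)-\Phi(d',a'b)=L.
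\]
So $K>L^+$. As $L^+\le G_\alpha(x,y)$, \eqref{refl} follows.

Now set $w_\lambda(x)=\max_j\bigl(u_j(x)-u_j(x^\lambda)\bigr)$ and $E_\lambda=\{x\in\Sigma_\lambda:w_\lambda(x)>0\}$. Let $M_\lambda=\sup_{\Sigma_\lambda}w_\lambda^+$, with $M_1=0$. Since $p_j\ge1$ and the $u_j$ are bounded, \eqref{refl} and \eqref{small} give
\[
M_\lambda\le C|E_\lambda|^{1/N}M_\lambda .
\]
The set $\Lambda=\{\lambda\in(0,1]:M_\lambda=0\}$ contains $1$ and is closed in $(0,1]$. If $\lambda_0\in\Lambda$, then $w_{\lambda_0}<0$ in $\Sigma_{\lambda_0}$ by \eqref{refl}. By dominated convergence $|E_\lambda|\to0$ as $\lambda\to\lambda_0$, so $M_\lambda=0$ for $\lambda$ near $\lambda_0$. Hence $\Lambda=(0,1]$. Letting $\lambda\to0$ we obtain $u_j(x_1,x')\le u_j(-x_1,x')$ for $x_1>0$. The direction of the $x_1$-axis is arbitrary, so each $u_j$ is radial.
\end{proof}

We next factor the Green operator on radial functions. For $f\in C[0,1]$ and $\gamma>0$ define
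\[
Jf(t)=\int_t^1f(\tau)\,d\tau,\qquad
A_\gamma f(t)=\int_0^1\sigma^{\gamma-1}f(\sigma t)\,d\sigma .
\]

\begin{lemma}\label{lem:fact}
Let $n=N/2$ and $f\in C[0,1]$. Then $\cG_\alpha$ maps $f(|x|^2)$ to $(T_\alpha f)(|x|^2)$, where
\[
T_\alpha=4^{-\alpha}J^\alpha A_{n+\alpha-1}\cdots A_{n+1}A_n .
\]
\end{lemma}

\begin{proof}
Both operators are continuous in the uniform norm, so we may assume that $f$ is a polynomial. Let $D=d/dt$. On functions of $t=|x|^2$ one has $\Delta=4(tD+n)D$. Since $D(tD+\gamma)=(tD+\gamma+1)D$, it follows that
\[
(-\Delta)^\alpha=4^\alpha(tD+n)(tD+n+1)\cdots(tD+n+\alpha-1)(-D)^\alpha .
\]
Now $-DJ$ and $(tD+\gamma)A_\gamma$ are the identity, and $T_\alpha f$ is a polynomial divisible by $(1-t)^\alpha$. So $(T_\alpha f)(|x|^2)$ solves the Dirichlet problem with source $f(|x|^2)$.
\end{proof}

We come to the main point. Let $\cC$ be the set of continuous nonincreasing functions on $[0,1]$ which are positive on $[0,1)$. We call a map \emph{admissible} if it is a finite composition of the maps $J$, $A_\gamma$ and $f\mapsto af^p$, with $\gamma,a,p>0$. Admissible maps clearly send $\cC$ into $\cC$. For $f,g\in\cC$ and $0<\mu\le1$ we write
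\[
f\preceq_\mu g\qquad\text{if}\qquad t\mapsto\frac{f(t)}{g(\mu t)}\ \text{ is nonincreasing on }[0,1).
\]
For $f\in\cC$ of class $C^1$ let $H_f=-f'/f$. If $f,g$ are both $C^1$, then $f\preceq_\mu g$ means that $H_f(t)\ge\mu H_g(\mu t)$ on $[0,1)$.

\begin{lemma}\label{lem:order}
Admissible maps preserve the relation $\preceq_\mu$. Moreover, if $f\preceq_\mu g$ with $\mu<1$, then
\[
H_{Jf}(t)>\mu H_{Jg}(\mu t)\qquad\text{for all }t\in[0,1).
\]
\end{lemma}

\begin{proof}
Suppose that $q(t)=f(t)/g(\mu t)$ is nonincreasing. The map $f\mapsto af^p$ replaces $q$ by $q^p$, which is nonincreasing. The map $A_\gamma$ replaces $q$ by
\[
\frac{(A_\gamma f)(t)}{(A_\gamma g)(\mu t)}
=\frac{\int_0^tq(\tau)\,\tau^{\gamma-1}g(\mu\tau)\,d\tau}{\int_0^t\tau^{\gamma-1}g(\mu\tau)\,d\tau}.
\]
This is the mean of $q$ over $[0,t]$ with a fixed positive weight, so it is nonincreasing too. Finally,
\[
(Jf)(t)\le q(t)\int_t^1g(\mu\tau)\,d\tau
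=\frac{q(t)}{\mu}\int_{\mu t}^{\mu}g(\tau)\,d\tau
\le\frac{f(t)}{\mu\,g(\mu t)}\,(Jg)(\mu t),
\]
and the last inequality is strict if $\mu<1$. Since $H_{Jf}=f/Jf$ and $H_{Jg}=g/Jg$, this says that $H_{Jf}(t)\ge\mu H_{Jg}(\mu t)$, strictly if $\mu<1$.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $S=J\circ S_0$ with $S_0$ admissible. Then any two fixed points $U,W\in\cC$ of $S$ are proportional.
\end{lemma}

\begin{proof}
We have $U=Jf$ with $f=S_0U\in\cC$. Hence $H_U=f/Jf$ is continuous on $[0,1)$ and, as $f$ is nonincreasing, $H_U(t)\ge1/(1-t)$. The same holds for $W$. Consequently
\[
h(\mu,t)=H_U(t)-\mu H_W(\mu t)
\]
is continuous on $[0,1)^2$, and tends to $+\infty$ as $t\to1$, locally uniformly in $\mu\in[0,1)$. Let
\[
I=\{\mu\in[0,1):h(\mu,t)\ge0\text{ for all }t\in[0,1)\}.
\]
This set contains $0$ and is closed in $[0,1)$.

If $\mu\in I$, then in fact $h(\mu,\cdot)>0$ on $[0,1)$. This is clear for $\mu=0$. For $\mu>0$ we have $U\preceq_\mu W$, hence $S_0U\preceq_\mu S_0W$, and the strict inequality in Lemma \ref{lem:order} applies to $U=J(S_0U)$ and $W=J(S_0W)$. By the two properties of $h$ noted above, positivity of $h(\mu,\cdot)$ persists under small changes of $\mu$. So $I$ is also open, and $I=[0,1)$.

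Letting $\mu\to1$ gives $H_U\ge H_W$. Exchanging $U$ and $W$ gives $H_U=H_W$, that is, $U/W$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eq}}
By Lemmas \ref{lem:sym} and \ref{lem:fact}, a nontrivial solution of \eqref{eq} has the form $U(|x|^2)$, where $U>0$ on $[0,1)$ and $U=T_\alpha(U^p)$. In particular $U$ is the image under $J$ of a nonnegative function, so $U\in\cC$. The map $f\mapsto T_\alpha(f^p)$ has the form required in Lemma \ref{lem:slide}. If $W(|x|^2)$ is another nontrivial solution, then $W=cU$ for some $c>0$. The equation gives $c^p=c$, hence $c=1$. \qed

\begin{remark}
The functions $\Delta^ku$ change sign more and more often as $\alpha$ grows, which is what complicates the analysis in \cite{CS}. In contrast, Lemma \ref{lem:fact} shows that $U,-U',\dots,(-1)^\alpha U^{(\alpha)}$ are all positive on $[0,1)$, whatever the order.
\end{remark}

\section{Systems: proof of Theorem \ref{thm:sys}}

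\noindent Set
\[
S_jf=T_{\alpha_j}(f^{p_j}),\qquad S=S_1\circ\cdots\circ S_m .
\]
Then $S=J\circ S_0$ with $S_0$ admissible, and $S(cf)=c^PSf$ for $c>0$. By Lemmas \ref{lem:sym} and \ref{lem:fact}, a nontrivial solution of \eqref{sys} has the form $u_j=U_j(|x|^2)$ with $U_j=S_jU_{j+1}$. Thus $U_1\in\cC$ is a fixed point of $S$, and it determines the other components. Conversely, a nonzero fixed point $U_1\ge0$ of $S$ in $C[0,1]$ defines $U_m,\dots,U_2$ through $U_j=S_jU_{j+1}$. All these functions are $C^1$, so the right-hand sides in \eqref{sys} are Lipschitz, and we obtain a nontrivial classical solution.

\subsection{Existence}
Assume $N>2\max_j\alpha_j$ and \eqref{serrin}. The scaling exponents of the system are the solutions of $s_j+2\alpha_j=p_js_{j+1}$, namely
\[
s_l=\frac{2}{P-1}\sum_{k=0}^{m-1}\alpha_{l+k}\prod_{j=0}^{k-1}p_{l+j}>0 .
\]
The left-hand side of \eqref{serrin} equals $(P-1)(s_l+2\alpha_l)$. After a cyclic relabelling we may therefore assume
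\begin{equation}\label{serrin2}
s_1+2\alpha_1\ge N .
\end{equation}
In place of the continuation and blow-up arguments of \cite{Sch,CS}, we use the normalized power iteration together with a direct estimate of Serrin type.

\medskip
\noindent\textit{Step 1. A monotone iteration.} Define
\[
f_0=1,\qquad c_k=(Sf_k)(0),\qquad f_{k+1}=Sf_k/c_k .
\]
Since $f_1\in\cC$, we have $f_1\preceq_1f_0$, and Lemma \ref{lem:order} gives $f_{k+1}\preceq_1f_k$ for all $k$. As $f_k(0)=1$, it follows that $f_{k+1}\le f_k$, and then $c_{k+1}\le c_k$. Moreover, each of the functions $g=c_k^{-1/(P-1)}f_k$ satisfies
\begin{equation}\label{super}
g\in\cC,\qquad Sg\le g,\qquad (Sg)(0)=g(0).
\end{equation}
In the next two steps we show that \eqref{super} implies $g(0)\le C$. All constants will be independent of $g$.

\medskip
\noindent\textit{Step 2. Smallness at small scales.} In this step and the next, let
\[
u_{m+1}(x)=g(|x|^2),\qquad u_j=\cG_{\alpha_j}(u_{j+1}^{p_j})\quad(j=m,\dots,1).
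\]
We regard these as nonincreasing functions of $r=|x|$. By \eqref{super}, $u_1\le u_{m+1}$, with equality at $r=0$. With $s_{m+1}=s_1$, put
\[
v_j(r)=r^{s_j}u_j(r),\qquad
Y_j(r)=r^{s_j+2\alpha_j-N}\int_0^r\tau^{N-1}u_{j+1}(\tau)^{p_j}\,d\tau .
\]
For $|y|\le|x|=r\le1/2$, formula \eqref{boggio} gives $G_\alpha(x,y)\ge\Phi(4r^2,r^2)=\Phi(4,1)\,r^{2\alpha-N}$. This and the monotonicity of $u_{j+1}$ yield
\begin{equation}\label{chain}
v_j\ge cY_j,\qquad Y_j\ge\tfrac1N\,v_{j+1}^{p_j}\qquad\text{on }(0,1/2],\quad j=1,\dots,m.
\end{equation}
Using \eqref{serrin2}, \eqref{chain} and $v_{m+1}\ge v_1$, we find on $(0,1/2]$, with $c>0$ changing from place to place,
\[
rY_1'=(s_1+2\alpha_1-N)Y_1+v_2^{p_1}\ge v_2^{p_1}\ge c\,v_{m+1}^P\ge c\,Y_1^P .
\]
Integration over $(r,1/2)$ gives $Y_1(r)^{1-P}\ge c\log\frac1{2r}$. Hence $Y_1(r)\to0$ as $r\to0$, uniformly in $g$. By \eqref{chain}, the same is true of $v_2,\dots,v_{m+1}$.

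\medskip
\noindent\textit{Step 3. The bound at the origin.} Let $R=\max_{1\le j\le m}u_j(0)^{1/s_j}$, and let $j$ attain the maximum. Since $u_{m+1}(0)=u_1(0)$, we have $u_{j+1}^{p_j}\le R^{s_j+2\alpha_j}$. Given $\varepsilon>0$, Step 2 provides $\rho>0$, independent of $g$, such that $u_{j+1}^{p_j}\le\varepsilon r^{-s_j-2\alpha_j}$ on $(0,\rho]$. By monotonicity, $u_{j+1}^{p_j}\le C_\varepsilon$ on $[\rho,1]$. For $N>2\alpha$, \eqref{boggio} gives $G_\alpha(0,y)\le\Phi(1,\infty)|y|^{2\alpha-N}$ with $\Phi(1,\infty)<\infty$. Substituting $r=\tau/R$, we obtain
\begin{align*}
R^{s_j}=u_j(0)&\le C\int_0^1r^{2\alpha_j-1}u_{j+1}(r)^{p_j}\,dr\\
&\le CR^{s_j}\int_0^\infty\tau^{2\alpha_j-1}\min\{1,\varepsilon\tau^{-s_j-2\alpha_j}\}\,d\tau+C_\varepsilon' .
\end{align*}
The last integral tends to $0$ with $\varepsilon$, because $s_j>0$. Fixing $\varepsilon$ small we get $R\le C$, and so $g(0)=u_1(0)\le C$.

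\medskip
\noindent\textit{Step 4. Passing to the limit.} We have shown that $c_k^{-1/(P-1)}\le C$, so $c_k$ decreases to some $c_\infty>0$. Since $|f_{k+1}'|=S_0f_k/c_k\le S_0f_0/c_\infty$, the decreasing sequence $f_k$ is equi-Lipschitz and converges uniformly. Its limit $f\ge0$ satisfies $f(0)=1$ and $Sf=c_\infty f$. Then $c_\infty^{-1/(P-1)}f$ is a nonzero fixed point of $S$, as required.

\subsection{Uniqueness}
Let $U_1,W_1\in\cC$ be the fixed points of $S$ associated with two nontrivial solutions of \eqref{sys}. By Lemma \ref{lem:slide}, $W_1=cU_1$ with $c>0$. Applying $S$ gives $c^P=c$, so $c=1$ and the two solutions coincide. This finishes the proof of Theorem \ref{thm:sys}. \qed

\begin{remark}
In the uniqueness proof, the assumption $p_j\ge1$ enters only through Lemma \ref{lem:sym}. Thus \eqref{sys} has at most one positive radial solution whenever all $p_j>0$ and $P\ne1$.
\end{remark}

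\subsection{Natural boundary conditions: proof of Corollary \ref{cor:nat}}
Let $m=\lceil\alpha/2\rceil$ and $u_j=\Delta^{2(j-1)}u$ for $1\le j\le m$. Put $\alpha_j=2$ for $j<m$ and $\alpha_m=\alpha-2(m-1)\in\{1,2\}$. Then
\[
(-\Delta)^{\alpha_j}u_j=u_{j+1}\quad(j<m),\qquad(-\Delta)^{\alpha_m}u_m=|u_1|^p,
\]
and each $u_j$ satisfies the Dirichlet conditions for $(-\Delta)^{\alpha_j}$. Positivity of the Green function shows in turn that $u_m,\dots,u_1$ are nonnegative. They therefore solve \eqref{sys} with exponents $(1,\dots,1,p)$, and Theorem \ref{thm:sys} applies. \qed

\subsection{Navier conditions: proof of Corollary \ref{cor:nav}}
The functions $(-\Delta)^ku_j$, $0\le k<\alpha_j$, vanish on $\partial B$. They are nonnegative by the maximum principle, applied for $k=\alpha_j-1,\dots,0$. Listed in lexicographic order of $(j,k)$, they solve a system of the form \eqref{sys} made of $\alpha_1+\dots+\alpha_m$ second order equations. Its exponents are $p_1,\dots,p_m$ and otherwise $1$, so their product is $P>1$, and Theorem \ref{thm:sys} applies again. \qed

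\end{document}
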